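# Synchronization by weak space-time white noise for the vector-valued Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $O(N)$ Ginzburg–Landau equation with sombrero potential and additive space-time white noise on a torus of dimension $d\le3$, renormalized when $d\ge2$. For every $N\ge2$ and every size of the torus, we prove that weak noise makes the top Lyapunov exponent negative. We then show that all solutions driven by the same noise approach each other exponentially fast, almost surely and uniformly in the initial data.

## 1 Introduction

The Ginzburg–Landau equation is the basic model for the relaxation of an order parameter with a continuous symmetry. With thermal noise it reads
$$
\partial_tu=\Delta u+(1-|u|^2)u+\varepsilon\xi,\qquad t>0,\quad x\in\mathbf T_L^d=(\mathbf R/L\mathbf Z)^d. \tag{1.1}
$$
Here $u$ is $\mathbf R^N$-valued and $\xi$ is $\mathbf R^N$-valued space-time white noise. For $N=2$ this is the complex Ginzburg–Landau equation with real coefficients. For $d=2,3$ it has to be renormalized, and it is then the dynamical $O(N)$ $\Phi^4_d$ model.

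Without noise, (1.1) has a whole sphere of equilibria. One speaks of *synchronization by noise* if, for $\varepsilon>0$, all solutions driven by the same $\xi$ nevertheless merge. Flandoli, Gess and Scheutzow [FGS17] proved this for the corresponding ordinary differential equation. For $N=1$ and $d=2,3$ it was proved by Gess and Tsatsoulis [GT20] by means of the comparison principle. For results on massive models in infinite volume, see [DHYZ25, DG26].

For $N\ge2$ there is no comparison principle, and the minima of the potential are degenerate. The closest earlier result is due to Gess and Tsatsoulis [GT24]. They proved synchronization in probability for small $\varepsilon$ under three restrictions: $d=1$, $N\ge3$, and $L$ sufficiently small. In the normalization (1.1), their upper bound on the top Lyapunov exponent is $-(N-\frac52+o(1))\varepsilon^2/(2L)$. This leaves open the complex equation, large tori, and the singular dimensions $d=2,3$.

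Our aim is to remove all three restrictions. For $d\le3$, $N\ge2$ and $L>0$, we bound the top Lyapunov exponent by
$$
-\frac{N-1+o(1)}{2L^d}\,\varepsilon^2, \tag{1.2}
$$
and we prove that the set of all solutions shrinks to a point at least at this rate. The constant is the exponent of the gradient Brownian flow on the sphere [Bax86]. For $N=2$, the mechanism is the one known for weakly forced phase oscillators [TT04].

The main difficulty is that (1.2) is of second order in $\varepsilon$. Infinitely many Fourier modes contribute to the linearized equation at this order, and for $d\ge2$ their separate contributions diverge. We avoid computing them. A tangent vector is split into an infinitesimal rotation of the current field and a remainder. Symmetry determines the mean growth of the first part exactly, and the leading contribution of the remainder has mean zero. Only first-order fluctuations then have to be evaluated.

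In Section 2 we state the main result (Theorem 2.1), recall the solution theory and prove a priori estimates. Section 3 shows that invariant measures concentrate near the sphere of minima. The Lyapunov exponent is estimated in Section 4, and Section 5 concludes the proof. Appendix A contains two lemmas on the deterministic equation.

**Notations.** We fix $\frac12<\beta'<\beta<\frac23$. Let $\mathcal C$ be the closure of the smooth $\mathbf R^N$-valued functions in $B^{-\beta}_{\infty,\infty}$, with norm $\|\cdot\|$. The space $\mathcal C'=B^{-\beta'}_{\infty,\infty}$ is compactly embedded in $\mathcal C$. The spatial mean of $v$ is $\bar v$. We identify vectors with constant functions and set
$$
M=\{\theta\in\mathbf R^N:|\theta|=1\},\qquad U_\eta=\{v\in\mathcal C:\operatorname{dist}(v,M)<\eta\}.
$$
We write $\phi_t$ for the flow of (1.1) with $\varepsilon=0$. It is the $L^2$-gradient flow of
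$$
H(v)=\int_{\mathbf T_L^d}\Big(\tfrac12|\nabla v|^2+\tfrac14(1-|v|^2)^2\Big)dx .
$$
Constants $c,C$ may depend on $d,N,L$, but never on $\varepsilon\in(0,1]$.

## 2 Main result and the solution map

Let $\xi^\delta$ be a space-time mollification of $\xi$ at parabolic scale $\delta$. As usual, the solution of (1.1) means the limit as $\delta\downarrow0$ of the solutions of
$$
\partial_tu=\Delta u+(m-|u|^2)u+(\varepsilon^2c_1^\delta+\varepsilon^4c_2^\delta)u+\varepsilon\xi^\delta \tag{2.1}
$$
with $m=1$, where $c_1^\delta,c_2^\delta$ are the renormalization constants of Proposition 2.3. We denote the solution map from time $s$ to time $t$ by $\Phi_{s,t}:\mathcal C\to\mathcal C$, and put $\Phi_t=\Phi_{0,t}$. It is globally defined by Lemma 2.4.

**Theorem 2.1.** *Let $d\in\{1,2,3\}$, $N\ge2$, $L>0$ and $\kappa=(N-1)/(2L^d)$. For every $\gamma\in(0,\kappa)$ there is $\varepsilon_0>0$ such that the following hold for $0<\varepsilon\le\varepsilon_0$, with $\lambda=(\kappa-\gamma)\varepsilon^2$.*

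1. *For every $v\in\mathcal C$, almost surely, $\limsup_{t\to\infty}t^{-1}\log\|D\Phi_t(v)\|\le-\lambda$.*
2. *Almost surely,*
$$
\limsup_{t\to\infty}\frac1t\log\sup_{v,w\in\mathcal C}\|\Phi_t(v)-\Phi_t(w)\|\le-\lambda .
$$
3. *Almost surely there is exactly one solution $(u^*_t)_{t\in\mathbf R}$ defined for all times, and $\Phi_{s,t}(v)\to u^*_t$ as $s\to-\infty$, uniformly in $v\in\mathcal C$. The law of $u_0^*$ is the unique invariant probability measure.*

The constant $\kappa$ is exact on the time scale $\varepsilon^{-3}$; see Remark 4.4. We do not prove a matching lower bound in the limit $t\to\infty$.

### 2.1 Results on regularity structures

We recall the local theory on $[0,T]\times\mathbf T_{L'}^d$, where $T\ge1$ and $L'\ge L$. It is due to Hairer [Hai14]; for systems see [BCCH21, CH16].

We use admissible periodic models $Z$ for the regularity structure of (1.1), with the additional bounds on the noise imposed in [Hai14, Section 9.4]. The model $sZ$ is obtained by multiplying each symbol that contains $k$ noises by $s^k$. We let $[Z]$ be the homogeneous model norm, so that $[sZ]=|s|[Z]$, and we choose it to be invariant under $O(N)$. Let $S_t(v,m,s;Z)$ be the reconstruction of the solution of
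$$
U=\mathcal P\,\mathbf 1_{t>0}\big(s\Xi+mU-|U|^2U\big)+e^{t\Delta}v , \tag{2.2}
$$
where $\mathcal P$ is the abstract convolution with the heat kernel. Then $S_t(v,m,s;Z)=S_t(v,m,1;sZ)$.

**Proposition 2.2.** *Suppose that $S_t(v,m,s;Z)$ exists on $[0,T]$ and that $\sup_t\|S_t\|$, $|m|$, $|s|$ and $[Z]$ are at most $b$. Then there is $r>0$ such that the following hold for all data within distance $r$ of $(v,m,s,Z)$.*

- *The solution exists on $[0,T]$ and is Lipschitz in the data.*
- *It is smooth in $(v,m,s)$, with derivatives of each order bounded uniformly in $t$.*
- *$S_T$ is bounded in $\mathcal C'$.*

*The radius $r$ and all bounds depend on $T$ and $b$, but not on $L'$.*

Existence and continuity are [Hai14, Theorem 7.8 and Proposition 9.8]. On short intervals, (2.2) is a uniform contraction which is polynomial in $(U,v,m,s)$, so smoothness follows from the implicit function theorem. Uniformity in $L'$ holds because all norms are suprema of local quantities and the heat kernel has Gaussian tails.

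**Proposition 2.3.** *There are a random model $X$ and constants $c^\delta_1,c^\delta_2$, the latter independent of $L'$, with the following properties.*

1. *The renormalized lifts of $\xi^\delta$ converge in probability to $X$, and the solutions of (2.1) converge to $S_t(v,m,\varepsilon;X)$ up to explosion. The map $\xi\mapsto X$ commutes with $O(N)$.*
2. *For $d=3$, $c_1^\delta=a_1\delta^{-1}+O(1)$ and $c_2^\delta=a_2\log\delta+O(1)$. For $d=2$, $c_1^\delta=a_1\log\delta+O(1)$ and $c_2^\delta=0$. For $d=1$ both constants vanish.*
3. *$\mathbf P([X]>x)\le CT(L')^de^{-cx^2}$ for all $x\ge0$.*
4. *The family $\varepsilon X$ satisfies a large deviation principle with speed $\varepsilon^{-2}$ and good rate function $\inf\{\frac12\|h\|_{L^2}^2:Z(h)=Z\}$. Here $Z(h)$ is the canonical lift of $h$, which depends continuously on $h\in L^2$.*

For (1), see [Hai14, Section 10.5] and [BCCH21, CH16]; the $O(N)$ counterterms are written out in [SZZ22]. The asymptotics in (2) follow from the scaling of the heat kernel, as computed in [HIN17, Section 3.4]. A component of $X$ with $k$ noises lies in the Wiener chaos of order at most $k$. This gives (3) by a union bound over unit cells. It gives (4) by [HW15, Theorem 3.5 and Section 4]; see also [BHT25].

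The flow on a time interval is measurable with respect to the noise on that interval. Hence the flows on the intervals $[j,j+1]$, $j\in\mathbf Z$, are independent and identically distributed.

### 2.2 A priori estimates

The next lemma uses scaling to reduce large fields to small noise, a principle developed in [CG25]. We include a proof because we also need bounds on derivatives.

**Lemma 2.4.** *There is a random variable $R_*\ge1$ with $\mathbf P(R_*>R)\le Ce^{-cR/\varepsilon^2}$ for $R\ge C$, such that almost surely, for all $v\in\mathcal C$, the solution exists on $[0,1]$ and*
$$
\|\Phi_1(v)\|_{\mathcal C'}\le CR_*,\qquad
\sup_{t\le1}\big(\|D\Phi_t(v)\|+\|D^2\Phi_t(v)\|\big)\le e^{CR_*^2}(2+\|v\|)^C .
$$

*Proof.* For dyadic $R\ge1$, let $\|v\|_R$ be the norm of $R^{-1}v(\cdot/R)$ in $\mathcal C(\mathbf T^d_{RL})$. The Littlewood–Paley decomposition gives, with some $C_0\ge1$,
$$
cR^{-1}\|v\|\le\|v\|_R\le CR^{\beta-1}\|v\|,\qquad\|v\|_{R/2}\le C_0\|v\|_R .
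$$
The function $R^{-1}u(t/R^2,x/R)$ solves (2.1) on $\mathbf T^d_{RL}$ with a rescaled white noise. The mollification scale becomes $R\delta$, the noise strength becomes $\varepsilon_R=\varepsilon R^{(d-4)/2}\le\varepsilon R^{-1/2}$, and the mass becomes
$$
m_R^\delta=R^{-2}(1+\varepsilon^2c_1^\delta+\varepsilon^4c_2^\delta)-\varepsilon_R^2c_1^{R\delta}-\varepsilon_R^4c_2^{R\delta}.
$$
By Proposition 2.3(2), $|m_R^\delta|\le C/R$. Take a sequence $\delta\downarrow0$ along which, for every $R$, these masses converge and the rescaled models converge almost surely. The rescaled flow is then given by $S(\cdot,m_R,\varepsilon_R;X^R)$ with $|m_R|\le C/R$, where $X^R$ is the model of the rescaled noise on $[0,R^2]\times\mathbf T_{RL}^d$.

Solutions of $\partial_tw=\Delta w-|w|^2w$ satisfy $|w(t)|\le(2t)^{-1/2}$ by the maximum principle. If $\|w(0)\|\le1$, they are also bounded in $\mathcal C$ for short times, uniformly in the torus. Fix $T_0\ge1$ such that $\|w(t)\|\le1/(2C_0)$ for $t\ge T_0$.

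By Proposition 2.2, there is $r>0$ with the following property. If $|m_R|\le r$ and $\varepsilon_R(1+[X^R])\le r$, then the rescaled flow over any interval of length in $[T_0,2T_0]$ maps the unit ball into the ball of radius $1/C_0$ and into a fixed bounded subset of $\mathcal C'$. Its first two derivatives are bounded by $C$ throughout the interval. We call such an interval a step at scale $R$.

Fix a large dyadic $R_0$. Let $R_*$ be the least dyadic number $\ge R_0$ such that both conditions hold for all dyadic $R\ge R_*$. Proposition 2.3(3) gives
$$
\mathbf P(R_*>R)\le C\sum_{R'\ge R}(R')^{d+2}e^{-cR'/\varepsilon^2}
$$
for dyadic $R\ge R_0$, which is the asserted tail bound.

Given $v$, let $R_1\ge R_*$ be the least dyadic number with $\|v\|_{R_1}<1$. Perform one step of rescaled length $T_0$ at each of the scales $R_1,R_1/2,\dots,2R_*$. This takes time at most $T_0R_*^{-2}\le\frac12$ and brings the solution into the unit ball of $\|\cdot\|_{R_*}$. Cover the rest of $[0,1]$ by steps at scale $R_*$.

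The last step gives the bound in $\mathcal C'$. There are at most $C(R_*^2+\log(2+\|v\|))$ steps, so the chain rule gives the bounds on the derivatives. ∎

## 3 Proof of concentration of invariant measures

In this section, "invariant" refers to the Markov chain $v_j=\Phi_j(v_0)$. The chain is Feller, and it has invariant probability measures by Lemma 2.4.

**Proposition 3.1.** *Let $\eta>0$. If $\varepsilon$ is small, every invariant probability measure $\mu$ satisfies $\mu(U_\eta^c)\le\varepsilon^{10}$.*

On large tori the deterministic equation can have stable equilibria outside $M$, for example plane waves when $N=2$. We exclude them by an argument of Freidlin–Wentzell type [FW12]. Large deviations of the scalar $\Phi^4_3$ measure were obtained from the dynamics in [KM24].

*Proof.* Suppose that the assertion fails for invariant measures $\mu_\varepsilon$ along a sequence $\varepsilon\downarrow0$. These measures are exponentially tight by Lemma 2.4. Along a subsequence they therefore satisfy a large deviation principle with a good rate function $\Lambda$ [FK06, Theorem 3.7]. It suffices to prove $\{\Lambda=0\}\subset M$, since $\Lambda$ then has a positive infimum on the closed set $U_\eta^c$.

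Let $I(v,w)$ be the control cost defined in Appendix A. Proposition 2.3(4), Proposition 2.2 and Lemma A.1 allow us to apply the contraction principle. Thus the stationary chain $(v_0,\dots,v_n)$ satisfies a large deviation principle with the good rate function
$$
\mathcal A(v_0,\dots,v_n)=\Lambda(v_0)+\sum_{j=1}^nI(v_{j-1},v_j).
$$
By stationarity,
$$
\Lambda(w)=\min_v\{\Lambda(v)+I(v,w)\}. \tag{3.1}
$$
Hence $\Lambda$ is finite at smooth functions, and its sublevel sets are bounded in $H^1$. Put $V=\Lambda-2H$ on $\{\Lambda<\infty\}$. By Lemma A.1(2), equation (3.1) becomes
$$
V(w)=\min_v\{V(v)+I(w,v)\}. \tag{3.2}
$$

*Step 1: $V$ is Lipschitz on each set $\{\Lambda\le a\}$.* Let $w,w'$ belong to this set and let $v$ attain the minimum for $w$. Then $\Lambda(v)\le a$ and $I(w,v)\le a+2H(v)\le C_a$. By (3.2) and Lemma A.1(3),
$$
V(w')\le V(v)+I(w',v)\le V(w)+C_a\|w-w'\|.
$$

*Step 2: $V$ is locally constant on the set $\Sigma$ of equilibria of $\phi$.* The set $\Sigma$ is compact in $H^2$ by the maximum principle and elliptic regularity. The map $\nabla H:H^2\to L^2$ is polynomial and has Fredholm derivative. By Lyapunov–Schmidt reduction, $\Sigma$ is locally the image of a finite-dimensional real-analytic set under an analytic embedding. Such sets are locally connected by rectifiable arcs [BM88].

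Along an arc of equilibria $H$ is constant. Following the arc at constant speed in time $n$ costs $O(1/n)$, in either direction. So (3.1) shows that $\Lambda$ is constant along the arc as well.

*Step 3: $V$ is constant on $\Sigma$.* Suppose not. Let $\Sigma_0$ be the set where $V|_\Sigma$ is minimal, and let $\Sigma_1=\Sigma\setminus\Sigma_0$. Both sets are compact, and $\min_{\Sigma_1}V-\min_{\Sigma_0}V=2\omega>0$.

Let $O_i(r)$ be the open $r$-neighbourhood of $\Sigma_i$ in $\mathcal C$. Let $\alpha(r)$ be the infimum of $\mathcal A$ over finite paths from $O_0(r)$ to $O_1(r)$. This function is monotone and bounded. Fix $a$ larger than $\sup_r\alpha(r)$ and $\max_\Sigma\Lambda$. By Step 1, we can choose a small continuity point $r$ of $\alpha$ such that the sets $O_i=O_i(r)$ have disjoint closures and
$$
V(w)-V(v)\ge\omega\quad\text{whenever } v\in\overline{O_0},\ w\in\overline{O_1},\ \Lambda(v)\le a,\ \Lambda(w)\le a. \tag{3.3}
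$$

Let $p_{01}$ be the probability that $v_0\in O_0$ and that the next visit of the chain to $O_0\cup O_1$ occurs in $O_1$. Define $p_{10}$ symmetrically. The two kinds of crossing alternate along each trajectory, so stationarity gives $p_{01}=p_{10}$. Since $\mathbf P(v_0\in O_0,v_n\in O_1)\le np_{01}$, we have
$$
\liminf_{\varepsilon\downarrow0}\varepsilon^2\log p_{01}\ge-\alpha(r). \tag{3.4}
$$
On the other hand, for every $n_0$,
$$
p_{10}\le\sum_{n\le n_0}\mathbf P(v_0\in\overline{O_1},v_n\in\overline{O_0})+\mathbf P(v_1,\dots,v_{n_0}\notin O_0\cup O_1). \tag{3.5}
$$

For large $n_0$, the last event has rate greater than $a$. Otherwise there would be arbitrarily long paths of cost at most $a$ in the compact set $\{\Lambda\le a\}\setminus(O_0\cup O_1)$. They would contain arbitrarily long pieces of arbitrarily small cost. A limit of these pieces would be a forward orbit of $\phi_1$ avoiding $O_0\cup O_1$. This is impossible, because orbits of the gradient flow approach $\Sigma$.

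Comparing (3.4) and (3.5), we obtain a path $(w_0,\dots,w_n)$ from $\overline{O_1}$ to $\overline{O_0}$ with $\mathcal A\le\alpha(r)$. By (3.1) it lies in $\{\Lambda\le a\}$. Lemma A.1(2) and (3.3) give
$$
\mathcal A(w_n,\dots,w_0)=\mathcal A(w_0,\dots,w_n)+V(w_n)-V(w_0)\le\alpha(r)-\omega .
$$
Thus $\alpha(r')\le\alpha(r)-\omega$ for all $r'>r$. This contradicts the choice of $r$.

*Step 4: conclusion.* On $M$ we have $V=\Lambda\ge0$. By Step 3, $\Lambda\ge2H>0$ on $\Sigma\setminus M$.

Now let $\Lambda(w)=0$. By (3.1), $w$ has a backward orbit under $\phi_1$ inside the compact set $\{\Lambda=0\}$. By smoothing, this orbit is relatively compact in $H^1$. Since $H$ is a strict Lyapunov function, any limit point $w_*$ is an equilibrium with $H(w)\le H(w_*)$. As $\Lambda(w_*)=0$, we have $w_*\in M$. Hence $H(w)=0$, that is, $w\in M$. ∎

## 4 Proof of negativity of the Lyapunov exponent

The linearization of $\phi$ at $\theta\in M$ is generated by $A_\theta=\Delta-2\theta\theta^{\mathsf T}$. The projection onto its kernel $T_\theta M$ is
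$$
P_\theta y=\bar y-(\bar y\cdot\theta)\theta .
$$
In this section we use the equivalent norm $|\bar y|+\|y-\bar y\|$ and denote it again by $\|y\|$. The heat kernel on the torus is strictly positive at time one, so it strictly contracts mean-zero functions in $L^\infty$. Applying this to each Littlewood–Paley block, we find $\varrho<1$ with
$$
\|e^{A_\theta}y\|\le\varrho\|y\|\quad\text{if }P_\theta y=0. \tag{4.1}
$$

We use the asymptotic phase $\Theta=\lim_{n\to\infty}\phi_n$, as is customary for diffusions forced onto a manifold [Kat91]. By Lemma A.2, it is a smooth $O(N)$-equivariant map from a neighbourhood of $M$ onto $M$, with $\Theta\circ\phi_1=\Theta$ and $D\Theta(\theta)=P_\theta$.

Write $\pi_v=D\Theta(v)$. For $\theta=\Theta(v)$ and $a\in T_\theta M$, define the antisymmetric matrix
$$
\Omega_a=a\theta^{\mathsf T}-\theta a^{\mathsf T}.
$$
Equivariance gives
$$
\pi_v(\Omega_av)=\Omega_a\theta=a. \tag{4.2}
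$$
For small $\sigma>0$ we define the cone
$$
\mathcal Q_v=\{y\in\mathcal C\setminus\{0\}:\|y-\pi_vy\|\le\sigma|\pi_vy|\}.
$$
The parameters are chosen in this order: first $\sigma$, then $\eta\ll\sigma$, and finally $\varepsilon$. Constants $C$ and $O(\cdot)$ terms do not depend on them. If $v\in U_\eta$, then $\|\Omega_av-a\|\le C\eta|a|$, so $\Omega_av\in\mathcal Q_v$ for $a\ne0$.

### 4.1 One step near the sphere

Let $K=1+[X]$, with the norm taken over $[0,1]$. We write $\mathbf E'$ for the expectation restricted to the event $\{\varepsilon K\le\eta\}$.

**Lemma 4.1.** *Let $v\in U_\eta$ and $y\in\mathcal Q_v$ be deterministic. Put $v'=\Phi_1(v)$ and $y'=D\Phi_1(v)y$. On $\{\varepsilon K\le\eta\}$ we have $y'\in\mathcal Q_{v'}$. Moreover, $\zeta=\log(|\pi_{v'}y'|/|\pi_vy|)$ satisfies*
$$
\mathbf E'\zeta=-\kappa\varepsilon^2+O(\sigma\varepsilon^2),\qquad\mathbf E'\zeta^2\le C\varepsilon^2 .
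$$

*Proof.* Put $\theta=\Theta(v)$, $a=\pi_vy$ and $a'=\pi_{v'}y'$. We may assume $|a|=1$.

On $\{\varepsilon K\le\eta\}$, Proposition 2.2 shows that $D\Phi_1(v)-e^{A_\theta}$, $\pi_v-P_\theta$ and $\pi_{v'}-P_\theta$ are all $O(\eta)$. In particular $P_\theta(y-a)=O(\eta)$. By (4.1),
$$
a'=a+O(\eta),\qquad\|y'-a'\|\le\varrho\sigma+C\eta\le\sigma|a'| .
$$
This proves the first assertion.

For $|s|K\le\eta$, define $g(s,v)=\Theta(S_1(v,1,s;X))$. Since $S_1(v,1,s;X)=S_1(v,1,sK;K^{-1}X)$, Proposition 2.2 gives
$$
\|\partial_s^jD_v^ig\|\le C_{ij}K^j. \tag{4.3}
$$
We have $g(0,\cdot)=\Theta$ and $a'=D_vg(\varepsilon,v)y$.

Let $g_1=\partial_sg(0,\cdot)$. Differentiating (2.2) at $s=0$ gives the classical linearized equation along $\phi_t(v)$, forced by $\xi$. Hence $g_1(v)$ is linear in $\xi$, and both $g_1$ and $Dg_1$ have mean zero. On $M$ we have $P_\theta e^{tA_\theta}=P_\theta$, and therefore
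$$
g_1(\theta)=B-(B\cdot\theta)\theta,\qquad B=\int_0^1\bar\xi\,dt\sim\mathcal N(0,L^{-d}\mathrm{Id}). \tag{4.4}
$$

Put $z=a'-a$. Then $|z|\le C\varepsilon K\le\frac12$, which gives the bound on $\mathbf E'\zeta^2$. It also gives the expansion
$$
\zeta=a\cdot z+\tfrac12|z|^2-(a\cdot z)^2+O(\varepsilon^3K^3). \tag{4.5}
$$

*The quadratic terms.* Differentiate (4.4) along $M$, and use (4.3) together with $\|v-\theta\|+\|y-a\|\le C\sigma$. We obtain
$$
z=-\varepsilon\{(B\cdot a)\theta+(B\cdot\theta)a\}+O(\sigma\varepsilon K+\varepsilon^2K^2).
$$
The variables $B\cdot a$ and $B\cdot\theta$ have the same variance, and $\mathbf P(\varepsilon K>\eta)$ is smaller than any power of $\varepsilon$. Hence
$$
\mathbf E'\big[\tfrac12|z|^2-(a\cdot z)^2\big]=O(\sigma\varepsilon^2). \tag{4.6}
$$

*The linear term.* Write $y=\Omega_av+k$. By (4.2), $\pi_vk=0$, and $\|k\|\le2\sigma$. Expand $D_vg(\varepsilon,v)k$ in $\varepsilon$. The term of order zero vanishes and the term of order one has mean zero, so
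$$
\mathbf E'[D_vg(\varepsilon,v)k]=O(\sigma\varepsilon^2). \tag{4.7}
$$

The law of $X$ and the variable $K$ are invariant under $O(N)$. Consequently $\mathbf E'g(\varepsilon,e^{t\Omega_a}v)=e^{t\Omega_a}\mathbf E'g(\varepsilon,v)$. Differentiation at $t=0$ gives the exact identity
$$
\mathbf E'[D_vg(\varepsilon,v)\Omega_av]=\Omega_a\mathbf E'g(\varepsilon,v). \tag{4.8}
$$
Now $a\cdot\Omega_ax=\theta\cdot x$ for all $x\in\mathbf R^N$, and both $\theta$ and $g(\varepsilon,v)$ are unit vectors. From (4.7) and (4.8) we get
$$
\mathbf E'[a\cdot z]=\mathbf E'[\theta\cdot g(\varepsilon,v)-1]+O(\sigma\varepsilon^2)
=-\tfrac12\mathbf E'|g(\varepsilon,v)-\theta|^2+O(\sigma\varepsilon^2).
$$
Finally, $g(\varepsilon,v)-\theta=\varepsilon g_1(\theta)+O(\eta\varepsilon K+\varepsilon^2K^2)$, and $\mathbf E|g_1(\theta)|^2=(N-1)L^{-d}=2\kappa$. Thus $\mathbf E'[a\cdot z]=-\kappa\varepsilon^2+O(\sigma\varepsilon^2)$. Together with (4.5) and (4.6), this proves the lemma. ∎

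### 4.2 Estimates on blocks

Assertions (1) and (2) of Theorem 2.1 depend only on the law of the sequence of flows on the intervals $[j,j+1]$. We may therefore realize each of these flows with its own independent copy of the noise. This gives independent copies $(K_j,R_j)$ of $(K,R_*)$. Let $\mathcal F_j$ be generated by the first $j$ copies.

Fix $v_0\in\mathcal C$ and put $v_j=\Phi_j(v_0)$. We call step $j$ *good* if $v_j\in U_\eta$ and $\varepsilon K_j\le\eta$. Let $n=\lceil\varepsilon^{-3}\rceil$. Block $k$ consists of the steps $kn\le j<(k+1)n$, and it is good if all of them are good. Put
$$
J_k=D\Phi_{kn,(k+1)n}(v_{kn}).
$$

**Lemma 4.2.** *There are $\mathcal F_{(k+1)n}$-measurable variables $G_k\ge0$ with $\mathbf E[G_k^2\mid\mathcal F_{kn}]\le Cn\varepsilon^2$ such that, if block $k$ is good,*
$$
\big|\log\|J_k\|+\kappa n\varepsilon^2\big|\le C\sigma n\varepsilon^2+G_k+C_\sigma .
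$$

*Proof.* It suffices to treat $k=0$ and $v_0\in U_\eta$. Let $e_1,\dots,e_{N-1}$ be an orthonormal basis of $T_{\Theta(v_0)}M$, and let $y_j^i=D\Phi_j(v_0)\Omega_{e_i}v_0$.

If steps $0,\dots,j$ are good, set
$$
\zeta_j^i=\log\frac{|\pi_{v_{j+1}}y_{j+1}^i|}{|\pi_{v_j}y_j^i|},
$$
and otherwise set $\zeta_j^i=0$. Define
$$
G_0=\max_i\Big|\sum_{j<n}\big(\zeta_j^i-\mathbf E[\zeta_j^i\mid\mathcal F_j]\big)\Big| .
$$
By Lemma 4.1, $\mathbf EG_0^2\le Cn\varepsilon^2$, and on a good block
$$
\big|\log|\pi_{v_n}y_n^i|+\kappa n\varepsilon^2\big|\le C\sigma n\varepsilon^2+G_0 .
$$

It remains to compare $\|J_0\|$ with the norm of the linear map
$$
\Gamma:T_{\Theta(v_0)}M\to T_{\Theta(v_n)}M,\qquad\Gamma a=\pi_{v_n}J_0\Omega_av_0 .
$$
Clearly $\|\Gamma\|\le C\|J_0\|$. On a good block $J_0\mathcal Q_{v_0}\subset\mathcal Q_{v_n}$, so $\Gamma$ is injective and hence bijective.

Let $\pi_{v_0}y=0$ and $\|y\|\le\sigma/2$. Choose $a$ with $\Gamma a=-\pi_{v_n}J_0y$. If $|a|\ge1$, then $\Omega_av_0+y$ belongs to $\mathcal Q_{v_0}$ and is annihilated by $\pi_{v_n}J_0$, which is impossible. Therefore $|\pi_{v_n}J_0y|\le\|\Gamma\|$.

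Both $\Omega_{e_1}v_0$ and $\Omega_{e_1}v_0+y$ lie in $\mathcal Q_{v_0}$, and $\|x\|\le2|\pi_{v_n}x|$ on $\mathcal Q_{v_n}$. It follows that $\|J_0y\|\le6\|\Gamma\|$. By (4.2), every vector is a sum of some $\Omega_av_0$ and an element of $\ker\pi_{v_0}$, with bounded projections. Hence $\|J_0\|\le C\sigma^{-1}\|\Gamma\|$. ∎

### 4.3 Local stability

**Proposition 4.3.** *Let $\gamma\in(0,\kappa)$. For small $\varepsilon$, Theorem 2.1(1) holds. Moreover, for every $v_0\in\mathcal C$ there is almost surely $r>0$ such that*
$$
\limsup_{t\to\infty}t^{-1}\log\operatorname{diam}\Phi_t(B(v_0,r))\le-\lambda .
$$

*Proof.* Put $R_{-1}=1+\|v_0\|$. By Lemma 2.4, a solution started in $B(v_0,1)$ lies at time $j$ in the ball $B(0,CR_{j-1})$. On this ball the first two derivatives of the flow over $[j,j+1]$ are bounded by $\exp(C(R_{j-1}^2+R_j^2))$.

By the chain rule, the first two derivatives of $\Phi_{kn,t}$, for $kn\le t\le(k+1)n$, are bounded on $B(0,CR_{kn-1})$ by $e^{W_k}$, where
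$$
W_k=C\sum_{j=kn-1}^{(k+1)n-1}R_j^2 .
$$
The sequence $(W_k)_{k\ge1}$ is stationary and ergodic, with $\mathbf EW_k^2\le Cn^2$. In particular $W_k=o(k)$ almost surely.

The empirical measures of $(v_j)$ are almost surely tight, by Lemma 2.4. Their limit points are invariant, by the Feller property and the law of large numbers for martingales. Since $U_\eta^c$ is closed, Proposition 3.1 shows that the upper density of bad blocks is almost surely at most
$$
n\big(\varepsilon^{10}+\mathbf P(\varepsilon K>\eta)\big)\le C\varepsilon^7 .
$$

Define
$$
\ell_k=-(\kappa-C\sigma)n\varepsilon^2+C_\sigma+G_k+\mathbf 1_{\{\text{block }k\text{ is bad}\}}(W_k+\kappa n\varepsilon^2),\qquad s_k=\sum_{i<k}\ell_i .
$$
Then $\log\|J_k\|\le\ell_k$ for every $k$. Apply the law of large numbers for martingales to $G_k$, and the Cauchy–Schwarz inequality to the last term. Almost surely,
$$
\limsup_{k\to\infty}\frac{s_k}k\le-(\kappa-C\sigma)n\varepsilon^2+C_\sigma+C\varepsilon\sqrt n+Cn\varepsilon^{7/2}.
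$$
Choose $\sigma$ with $C\sigma<\gamma/2$. Since $n\varepsilon^2\ge\varepsilon^{-1}$, the right-hand side is at most $-n\lambda$ for small $\varepsilon$, uniformly in $v_0$. Together with $W_k=o(k)$, this proves Theorem 2.1(1).

For $r\le1$, put $d_k=\sup_{w\in B(v_0,r)}\|\Phi_{kn}(w)-v_{kn}\|$. Taylor's formula gives
$$
d_{k+1}\le e^{\ell_k}d_k\,(1+e^{W_k-\ell_k}d_k).
$$
The numbers $\ell_k$ are bounded below, so $Y=\sum_ke^{W_k-\ell_k+s_k}$ is almost surely finite. If $2rY\le\log2$, induction gives $d_k\le2re^{s_k}$ for all $k$. Intermediate times cost only a factor $e^{W_k}$, and the second assertion follows. ∎

**Remark 4.4.** Let $v_0$ have an invariant law and be independent of the noise. By Proposition 3.1, the first block is good with probability tending to one. Lemma 4.2 is two-sided and $\sigma$ is arbitrary. Hence, for $n=\lceil\varepsilon^{-3}\rceil$,
$$
(n\varepsilon^2)^{-1}\log\|D\Phi_n(v_0)\|\to-\kappa\quad\text{in probability as }\varepsilon\downarrow0 .
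$$

## 5 Proof of synchronization

As in [FGS17], we combine local stability with a contraction of large sets that occurs with positive probability.

**Lemma 5.1.** *For small $\varepsilon$ there is a compact set $\mathcal K\subset\mathcal C$ with the following property. For every $r>0$ there is an integer $j$ such that, with positive probability, $\Phi_j(\mathcal C)\subset\mathcal K$ and $\operatorname{diam}\Phi_j(\mathcal C)<r$.*

*Proof.* Let $\psi_t$ be the flow of
$$
\partial_tu=\Delta u+(1-|u|^2)u+h,\qquad h=(31,0,\dots,0).
$$
Write $u=(u^1,u^\perp)$. By the maximum principle, $|u|\le C$ and $|u^\perp|^2\le2$ for $t\ge1$, whatever the initial condition.

For $t\ge1$ the reaction term of $u^1$ is at least $31-|u^1|-(u^1)^3$, which is at least $1$ when $u^1\le3$. Hence $u^1\ge2$ everywhere after a fixed time. From then on
$$
(|u|^2-1)\mathrm{Id}+2uu^{\mathsf T}\ge3\,\mathrm{Id},
$$
so solutions of the linearized equation decay like $e^{-3t}$ in $L^\infty$.

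Let $\mathcal B$ be a large closed ball in $\mathcal C$. By Lemma 2.4 we may assume $\mathbf P(\Phi_1(\mathcal C)\subset\mathcal B)\ge\frac12$ for all $\varepsilon\le1$. We may also assume that $\mathcal B$ contains the unit neighbourhood of $\psi_t(\mathcal C)$ for all $t\ge1$. Choose an integer $T$ with $\|D\psi_T\|\le\frac14$ on $\mathcal B$.

Suppose that $\varepsilon X$ is sufficiently close to $Z(h)$ on $[0,T]$. By Proposition 2.2, $\Phi_T$ is then uniformly close to $\psi_T$ on a neighbourhood of $\mathcal B$. The second derivatives are bounded, so the first derivatives are close as well. Thus $\Phi_T$ is a $\frac12$-contraction of $\mathcal B$ into a deterministic compact set $\mathcal K\subset\mathcal B$.

By the lower bound in Proposition 2.3(4), this property of $\Phi_T$ has positive probability for small $\varepsilon$. By independence, the following therefore happens with positive probability: $\Phi_1(\mathcal C)\subset\mathcal B$, and the flows on the next $k$ intervals of length $T$ all have this property. Take $k\ge1$ with $2^{-k}\operatorname{diam}\mathcal B<r$, and put $j=1+kT$. ∎

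*Proof of Theorem 2.1.* Assertion (1) is contained in Proposition 4.3.

We prove (2). For $O\subset\mathcal C$, let $\mathcal S(O)$ be the event
$$
\limsup_{t\to\infty}t^{-1}\log\operatorname{diam}\Phi_t(O)\le-\lambda .
$$
By Proposition 4.3, every point is the centre of a deterministic open ball $O$ with $\mathbf P(\mathcal S(O))>0$. Cover $\mathcal K$ by finitely many such balls, and let $r$ be a Lebesgue number of the cover.

By Lemma 5.1, there are an integer $j$ and a ball $O$ of the cover with $\mathbf P(\Phi_j(\mathcal C)\subset O)>0$. The flow after time $j$ is independent of this event. Therefore $\mathbf P(\mathcal S(\mathcal C))>0$.

Since $\Phi_{0,t}(\mathcal C)\subset\Phi_{i,t}(\mathcal C)$ for $0\le i\le t$, the event $\mathcal S(\mathcal C)$ occurs whenever one of its shifts by $i\in\mathbf N$ occurs. The shift is ergodic, so almost surely one of them does. This proves (2).

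We turn to (3). Fix $t\in\mathbf Z$. The sets $\Phi_{s,t}(\mathcal C)$ decrease as $s\downarrow-\infty$. By (2) and stationarity, their diameters tend to zero in probability, and hence almost surely by monotonicity. Their closures therefore meet in a single point $u_t^*$.

By continuity of the flow, these points lie on one solution defined for all times, and the convergence extends to all real $t$. Any other such solution lies in every $\Phi_{s,t}(\mathcal C)$, so it equals $u^*$. Finally, start at time $s$ with an invariant law and let $s\to-\infty$. This shows that the law is that of $u_0^*$, which is itself invariant. ∎

## A The deterministic equation

Let $F(u)=(1-|u|^2)u$. For $v\in\mathcal C$ and $h\in L^2([0,1]\times\mathbf T_L^d)$, consider
$$
\partial_tu=\Delta u+F(u)+h,\qquad u(0)=v. \tag{A.1}
$$
We define $I(v,w)$ as the infimum of $\frac12\|h\|_{L^2}^2$ over all controls with $u(1)=w$.

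**Lemma A.1.** *Equation (A.1) has a solution on $[0,1]$, equal to $S_t(v,1,1;Z(h))$. The map $(v,h)\mapsto u\in C([\frac12,1],H^1)$ is Lipschitz on bounded sets. Furthermore:*

1. *If $I(v,w)<\infty$, then $w\in H^1$. If $w$ is smooth, then $I(v,w)<\infty$.*
2. *For $v,w\in H^1$, we have $I(v,w)+2H(v)=I(w,v)+2H(w)$.*
3. *If $\|v\|$, $\|v'\|$ and $I(v,w)$ are at most $a$, then $I(v',w)\le I(v,w)+C_a\|v-v'\|$.*

*Proof.* The function $f(t)=\int_0^te^{(t-s)\Delta}h(s)\,ds$ is continuous with values in $H^1\subset L^6$. For short times, $u-f$ is obtained by contraction in the norm $\sup_tt^{\beta/2}\|\cdot\|_{L^\infty}$. This uses $3\beta/2<1$ and the bound $\|e^{t\Delta}\|_{L^p\to L^\infty}\le Ct^{-3/(2p)}$ for $p\ge2$.

Duhamel's formula then gives $u(t)\in H^1$ for $t>0$. The inequality $\frac d{dt}H(u)\le\frac14\|h(t)\|_{L^2}^2$ excludes explosion, and $F:H^1\to L^2$ is Lipschitz on bounded sets. This gives existence and Lipschitz dependence. The identification with $S$ is classical for smooth $h$ and extends by continuity.

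The first part of (1) is now clear. For the second, follow the free flow until time $\frac12$ and then interpolate linearly to $w$.

For (2), reverse the path in time and use
$$
\tfrac12\|\partial_tu+\nabla H(u)\|_{L^2}^2-\tfrac12\|\partial_tu-\nabla H(u)\|_{L^2}^2=2H(w)-2H(v),
$$
where the norms are taken in space and time.

For (3), let $u$ and $u'$ start from $v$ and $v'$ with the same control $h$, chosen nearly optimal for $I(v,w)$. Let $\chi$ be smooth, with $\chi=1$ on $[0,\frac12]$ and $\chi(1)=0$. Then $\tilde u=u+\chi(u'-u)$ joins $v'$ to $w$. Its control differs from $h$ by
$$
\dot\chi\,(u'-u)+(1-\chi)F(u)+\chi F(u')-F(\tilde u).
$$
This vanishes on $[0,\frac12]$ and has $L^2$ norm at most $C_a\|v-v'\|$. ∎

**Lemma A.2.** *On a neighbourhood of $M$ in $\mathcal C$, the limit $\Theta=\lim_n\phi_n$ exists and takes values in $M$. It has bounded derivatives of every order, commutes with $O(N)$, and satisfies $\Theta\circ\phi_1=\Theta$ and $D\Theta(\theta)=P_\theta$.*

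*Proof.* Complexify $\mathcal C$ and replace $|u|^2$ by the bilinear expression $u\cdot u$. Near $M$, both $\phi_1$ and $q(v)=\bar v/(\bar v\cdot\bar v)^{1/2}$ are holomorphic. Moreover $q(v)$ is an equilibrium, $q\circ q=q$, and $Dq(\theta)=P_\theta$.

Put $y(v)=v-q(v)$. As $v\to\theta\in M$, we have, uniformly in $\theta$,
$$
P_\theta y(v)=o(\|y(v)\|),\qquad\phi_1(v)=q(v)+e^{A_\theta}y(v)+o(\|y(v)\|).
$$
By (4.1), there is $\varrho'<1$ such that, on a complex neighbourhood of $M$,
$$
\|y(\phi_1v)\|\le\varrho'\|y(v)\|,\qquad|q(\phi_1v)-q(v)|\le\|y(v)\| .
$$
Orbits starting in a smaller neighbourhood therefore stay in this one, and $\phi_n$ converges uniformly there. The limit is bounded and holomorphic, so Cauchy's estimates bound its derivatives. The remaining properties follow by passing to the limit. ∎

## References

[Bax86] P. H. Baxendale. Asymptotic behaviour of stochastic flows of diffeomorphisms: two case studies. *Probab. Theory Related Fields* 73, 1986.

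[BCCH21] Y. Bruned, A. Chandra, I. Chevyrev and M. Hairer. Renormalising SPDEs in regularity structures. *J. Eur. Math. Soc.* 23, 2021.

[BHT25] I. Bailleul, M. Hoshino and R. Takano. Transportation cost inequalities for singular SPDEs. arXiv:2511.19216.

[BM88] E. Bierstone and P. D. Milman. Semianalytic and subanalytic sets. *Publ. Math. IHÉS* 67, 1988.

[CG25] I. Chevyrev and M. Gubinelli. Large field problem in coercive singular PDEs. arXiv:2510.20716.

[CH16] A. Chandra and M. Hairer. An analytic BPHZ theorem for regularity structures. arXiv:1612.08138.

[DG26] P. Duch and M. Gubinelli. Mass gap for the fractional $\Phi^4_2$ model. arXiv:2611.17119.

[DHYZ25] P. Duch, M. Hairer, J. Yi and W. Zhao. Ergodicity of infinite volume $\Phi^4_3$ at high temperature. arXiv:2508.07776.

[FGS17] F. Flandoli, B. Gess and M. Scheutzow. Synchronization by noise. *Probab. Theory Related Fields* 168, 2017.

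[FK06] J. Feng and T. G. Kurtz. *Large deviations for stochastic processes.* American Mathematical Society, 2006.

[FW12] M. I. Freidlin and A. D. Wentzell. *Random perturbations of dynamical systems.* Third edition, Springer, 2012.

[GT20] B. Gess and P. Tsatsoulis. Synchronisation by noise for the stochastic quantisation equation in dimensions 2 and 3. *Stoch. Dyn.* 20, 2020. arXiv:1910.07769.

[GT24] B. Gess and P. Tsatsoulis. Lyapunov exponents and synchronisation by noise for systems of SPDEs. *Ann. Probab.* 52, 2024. arXiv:2207.09820.

[Hai14] M. Hairer. A theory of regularity structures. *Invent. Math.* 198, 2014.

[HIN17] M. Hoshino, Y. Inahama and N. Naganuma. Stochastic complex Ginzburg–Landau equation with space-time white noise. *Electron. J. Probab.* 22, 2017.

[HW15] M. Hairer and H. Weber. Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions. *Ann. Fac. Sci. Toulouse Math.* 24, 2015.

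[Kat91] G. S. Katzenberger. Solutions of a stochastic differential equation forced onto a manifold by a large drift. *Ann. Probab.* 19, 1991.

[KM24] T. Klose and A. Mayorcas. Large deviations of the $\Phi^4_3$ measure via stochastic quantisation. arXiv:2402.00975.

[SZZ22] H. Shen, R. Zhu and X. Zhu. Large $N$ limit of the $O(N)$ linear sigma model in 3D. *Comm. Math. Phys.* 394, 2022.

[TT04] J. Teramae and D. Tanaka. Robustness of the noise-induced phase synchronization in a general class of limit cycle oscillators. *Phys. Rev. Lett.* 93, 204103, 2004.
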